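# 2-Hilbert Spaces of Sections for Arbitrary Bundle Gerbes

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a non-zero 2-Hilbert space of sections for every bundle gerbe with connection. The construction of Bunk, Sämann and Szabo yields the zero category unless the Dixmier–Douady class is torsion, and we recover it as the finite-rank part of ours. Our category is a closed module over higher functions, and it is the largest category of sections with this property.

It sits inside a complete W\*-category of sections, for which we prove a theorem of Serre–Swan type: module functors are the same as morphisms of gerbes. For the level-$k$ gerbe on a compact, simple, simply connected Lie group, the positive energy representations of the loop group embed fully faithfully into the 2-Hilbert space. Finally, we identify a part of the finite-rank theory that cannot be extended: on a compact manifold, smooth Wilson loops exist precisely for torsion gerbes.

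## Notation

- $M$ is a connected manifold. For several components one takes the direct sum of the resulting 2-Hilbert spaces.
- $\mathrm{Hilb}$ is the category of finite-dimensional Hilbert spaces. Inner products are antilinear in the first argument, and $B(E,F)$ denotes bounded operators.
- Paths are smooth and have sitting instants. $\mathcal P_1(U)$ is the groupoid of thin homotopy classes of paths in $U$ [SW].
- Lie groups may be infinite-dimensional but are regular. Thus parallel transport exists, is smooth in families and is invariant under thin homotopy [KM]. Unitary groups carry the norm topology.

## 1 Introduction

### 1.1 Prequantisation and the torsion constraint

Higher geometric prequantisation replaces a line bundle by a bundle gerbe $\mathcal G$ with connection, and a Hilbert space by a category. The main theorem of Bunk's thesis [B, Section 4.4], see also [BSS, BS], states that the sections of $\mathcal G$ form a 2-Hilbert space $\mathscr H_0(\mathcal G)$. These sections are twisted vector bundles of finite rank, and a determinant argument gives $\mathscr H_0(\mathcal G)=0$ unless the Dixmier–Douady class $\mathrm{DD}(\mathcal G)$ is torsion. This excludes every compact oriented 3-manifold with a volume form. It also excludes the compact simple Lie groups, whose quantisation is expected to involve loop group representations.

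This constraint is singled out in [B, Chapter 6] as the main obstacle to the theory. We know of no later construction that removes it; see [BMS] for gerbes on $\mathbb R^d$ and [B21] for a survey. Twisted bundles of infinite rank are standard in twisted K-theory [BCMMS, CJM], but it is argued in [B, Section 4.7] that they do not help. The reason given is that a non-zero parallel Hilbert–Schmidt operator has eigenbundles of finite rank, so that the Hilbert–Schmidt pairing vanishes for non-torsion gerbes.

We use a different pairing. It consists of those *bounded* operators whose orbit under holonomy spans a finite-dimensional space. In finite rank this is the pairing of [B]. In infinite rank it still contains the identity, and for suitable connections it is finite-dimensional.

### 1.2 Outline and main results

In Section 2 we define the category $\mathscr S(\mathcal G)$ of sections of arbitrary rank through their holonomy. For twisted bundles of finite rank this point of view is due to Mackaay [Ma], and our formalism builds on [SW].

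Section 3 contains the main result, Theorem 3.5. For **every** $\mathcal G$, the sections of finite type form a **non-zero** 2-Hilbert space $\mathscr H(\mathcal G)$ in the sense of [B]. It extends $\mathscr H_0(\mathcal G)$ together with its bundle gerbe metric, and no larger full subcategory of $\mathscr S(\mathcal G)$ carries such a metric. Corollary 3.6 shows that it detects every non-trivial symmetry of $\mathcal G$.

In Section 4 we show that sections retain the geometry of the gerbe. Theorem 4.1 identifies module functors $\mathscr S(\mathcal G_0)\to\mathscr S(\mathcal G_1)$ with morphisms $\mathcal G_0\to\mathcal G_1$ of arbitrary rank. Hence $\mathscr S(\mathcal G)$ determines $\mathrm{DD}(\mathcal G)$. The proof is deferred to Appendix A.

Section 5 treats Lie groups: Theorem 5.2 embeds the positive energy representations of level $k$ into the 2-Hilbert space of the level-$k$ gerbe.

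One would also like to transgress sections to loop space by a trace of the holonomy, as in [B, Chapter 5]. Theorem 6.2 shows that this is impossible when the curvature is not exact, for any smooth notion of trace.

## 2 Sections of arbitrary rank

### 2.1 Twisted connections

Fix a locally finite good open covering $(U_a)$ of $M$. By [B, Section 2.3], every bundle gerbe with connection is isomorphic to one given by a cocycle $\mathcal G=(g_{abc},A_{ab},B_a)$, where
$$\check\delta g=1,\qquad A_{bc}-A_{ac}+A_{ab}=g_{abc}^{-1}\,dg_{abc},\qquad B_b-B_a=dA_{ab}.$$
Its curvature is $dB_a$. Tensor products and duals are products and inverses of cocycles, and $\mathcal I$ denotes the trivial cocycle.

**Definition 2.1.** Let $\mathsf Q$ be a Lie group with a central subgroup $\mathsf U(1)$. A *$\mathsf Q$-valued twisted connection* for $\mathcal G$ consists of smooth maps $\alpha_{ab}\colon U_{ab}\to\mathsf Q$ and forms $\theta_a\in\Omega^1(U_a,\mathfrak q)$ such that
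$$g_{abc}\,\alpha_{ab}\alpha_{bc}=\alpha_{ac},\qquad \alpha_{ab}\theta_b\alpha_{ab}^{-1}-d\alpha_{ab}\,\alpha_{ab}^{-1}=\theta_a+A_{ab}.\tag{1}$$

The $\mathsf U(n)$-valued twisted connections, for all $n$, together with their parallel morphisms, form a category equivalent to $\mathscr H_0(\mathcal G)$ [B, Appendix A.3]. The objects of $\mathscr H_0(\mathcal I)$ are hermitean vector bundles with connection, called *higher functions*.

**Proposition 2.2.** *Let $H=\ell^2(\mathbb Z)$. Every $\mathcal G$ has a $\mathsf U(H)$-valued twisted connection. Given finitely many disjoint compact sets $C_i\subset U_{a_i}$, the forms $\theta_{a_i}$ can be prescribed near $C_i$.*

*Proof.* The existence of the $\alpha_{ab}$ is well known. As $\mathsf U(H)$ is contractible [Ku], principal $\mathsf{PU}(H)$-bundles are classified by $\mathrm H^3(M,\mathbb Z)$, and each is isomorphic to a smooth one [MW]. Take the bundle belonging to the class of $g^{-1}$. Lift its transition functions to $\mathsf U(H)$ and multiply them by a $\mathsf U(1)$-valued cochain to obtain the first equation in (1).

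For fixed $c$, the forms $\theta_a^{c}=-d\alpha_{ac}\,\alpha_{ac}^{-1}-A_{ac}$ solve the second equation over $U_c$. That equation is affine, so a partition of unity yields a global solution. Finally, we may add a compactly supported form $\eta$ to $\theta_a$, provided that we add $\alpha_{ba}\eta\,\alpha_{ba}^{-1}$ to the other $\theta_b$. This gives the last assertion. ∎

### 2.2 Holonomy

Let $\Pi$ be the groupoid with objects $(a,x)$, $x\in U_a$, which is freely generated by the groupoids $\mathcal P_1(U_a)$ and by arrows $j_{ab}(x)\colon(b,x)\to(a,x)$ for $x\in U_{ab}$. We write $\gamma_a$ for a path $\gamma$ regarded in $\mathcal P_1(U_a)$. The groupoid $\Pi$ is connected. Fix an object $o=(a_0,x_0)$ and let $\Lambda$ be its automorphism group, whose elements we call *loops*. A *smooth family* of arrows is a word of fixed shape in the generators and their inverses, whose paths and points depend smoothly on a parameter $u$ in an open subset of some $\mathbb R^n$.

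For $x\in U_{abc}$, and for a path $\gamma\colon x\to y$ in $U_{ab}$, consider the closed words
$$j_{ab}(x)\,j_{bc}(x)\,j_{ac}(x)^{-1}\qquad\text{and}\qquad \gamma_a^{-1}\,j_{ab}(y)\,\gamma_b\,j_{ab}(x)^{-1}.$$
We call their conjugates in $\Lambda$ *relators* and assign to them the *phases* $g_{abc}(x)^{-1}$ and $\exp(-\int_\gamma A_{ab})$, respectively. Only the phases depend on $\mathcal G$, and they are multiplicative in $\mathcal G$.

**Definition 2.3.** A *section* of $\mathcal G$ is a Hilbert space $E$ with a unitary representation $\rho_E$ of $\Lambda$ such that

1. every relator acts as multiplication by its phase, and
2. the smooth vectors are dense. Here $v$ is *smooth* if $u\mapsto\rho_E(c_u)v$ is smooth for every smooth family of loops $c_u$.

The *rank* of $E$ is its dimension. Sections and bounded intertwiners form a category $\mathscr S(\mathcal G)$.

Hilbert direct sums of sections are sections. So are closed invariant subspaces, because the projection onto such a subspace preserves smooth vectors. Thus $\mathscr S(\mathcal G)$ is a complete W\*-category in the sense of [HNP]. Tensor products of smooth vectors are smooth, so we have functors
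$$\otimes\colon\mathscr S(\mathcal G)\times\mathscr S(\mathcal G')\to\mathscr S(\mathcal G\otimes\mathcal G').$$
The conjugate $\bar E$ of a section of $\mathcal G$ is a section of $\mathcal G^*$.

A twisted connection defines a functor $\Pi\to\mathsf Q$. It sends $j_{ab}(x)$ to $\alpha_{ab}(x)$, and $\gamma_a$ to the endpoint of the solution of $\dot P=-\theta_a(\dot\gamma)P$ with $P(0)=1$. Its restriction to $\Lambda$ is the *holonomy*. The holonomy is smooth on smooth families, and by (1) it sends relators to their phases. Hence a unitary representation of $\mathsf Q$ with dense smooth vectors, in which $z\in\mathsf U(1)$ acts as $z$, yields a section. By Proposition 2.2, every gerbe has a non-zero section all of whose vectors are smooth.

**Proposition 2.4.** *Holonomy is an equivalence from $\mathscr H_0(\mathcal G)$ to the full subcategory of $\mathscr S(\mathcal G)$ of sections of finite rank.*

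*Proof.* Parallel morphisms are the natural transformations between the associated functors on $\Pi$. Since $\Pi$ is connected, they correspond bijectively to intertwiners of the holonomy.

Let $\rho$ be a section on $\mathbb C^n$; all its vectors are smooth. For each $a$, choose a smooth family of arrows $r_{a,x}\colon o\to(a,x)$, $x\in U_a$, using radial paths. For $\gamma\colon x\to y$ set
$$P_a(\gamma)=\rho(r_{a,y}^{-1}\,\gamma_a\,r_{a,x}),\qquad \alpha_{ab}(x)=\rho(r_{a,x}^{-1}\,j_{ab}(x)\,r_{b,x}).$$
Every smooth functor $\mathcal P_1(U_a)\to\mathsf U(n)$ is the parallel transport of a unique 1-form [SW, Section 4]. Applied to $P_a$, this gives $\theta_a$. The two types of relators give the two equations (1), and the holonomy of $(\alpha,\theta)$ is conjugate to $\rho$. ∎

**Proposition 2.5.** *Up to equivalence, $\mathscr S(\mathcal G)$ depends neither on the base point nor on the covering, and it depends only on the isomorphism class of $\mathcal G$.*

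*Proof.* Base points are changed by conjugating with an arrow of $\Pi$. An isomorphism of cocycles is a section of rank one, and tensoring with it is an equivalence. It remains to compare a covering with a good refinement.

Let $N\subset\Lambda$ be generated by the relators. By [SW, Section 2.3], $\Lambda/N$ is the group of thin homotopy classes of loops in $M$, for any covering. Let $S\neq0$ be a section with only smooth vectors. Then $N$ acts on $S$ by a character $\chi$ extending the phases. Condition (1) of Definition 2.3 therefore describes the representations of the central extension
$$(\Lambda\times\mathsf U(1))\big/\{(n,\chi(n)^{-1}):n\in N\}$$
of $\Lambda/N$ in which $z\in\mathsf U(1)$ acts as $z$.

A refinement induces a homomorphism $r\colon\Lambda'\to\Lambda$ that preserves relators, phases and smooth families. It thus induces an isomorphism of these extensions. Given a smooth family $c_u$ in $\Lambda$, subdividing its paths yields, locally in $u$, a smooth family $c'_u$ in $\Lambda'$ with $c_u=n_u\,r(c'_u)$ and $n_u\in N$. Evaluating on $S$ shows that $\chi(n_u)$ is smooth. Hence the two notions of smooth vector agree. ∎

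## 3 The 2-Hilbert space of an arbitrary bundle gerbe

We recall the definitions of [B, Sections 3.2 and 4.3]. An action of a rig-category, that is, of a category with $\oplus$ and $\otimes$, is *closed* if there are natural isomorphisms
$$\mathrm{Hom}\big(K,\mathsf{hom}_l(E,F)\big)\cong\mathrm{Hom}(E\otimes K,F)\cong\mathrm{Hom}\big(E,\mathsf{hom}_r(K,F)\big),$$
with $\mathsf{hom}_l$ and $\mathsf{hom}_r$ additive in each argument. A *2-Hilbert space* is an abelian category, monoidal under $\oplus$, with a closed action of $\mathrm{Hilb}$. Its *inner product* $\langle-,-\rangle=\mathsf{hom}_l$ must come with natural isomorphisms $\langle E,F\rangle\cong\langle F,E\rangle^*$ compatible with the action. For the action of higher functions, $\mathsf{hom}_l$ is called the *bundle gerbe metric*.

### 3.1 The bundle gerbe metric

For $E,F\in\mathscr S(\mathcal G)$, the group $\Lambda$ acts isometrically on $B(E,F)$ by $c\cdot T=\rho_F(c)\,T\rho_E(c)^{-1}$. Relators act trivially.

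**Definition 3.1.** Let $[E,F]\subset B(E,F)$ be the union of all finite-dimensional invariant subspaces. A section $E$ has *finite type* if $\dim[E,E]<\infty$. The sections of finite type form a full subcategory $\mathscr H(\mathcal G)\subset\mathscr S(\mathcal G)$.

The spaces $[E,F]$ are stable under sums, composition and adjoints, and $\mathrm{Hom}(E,F)$ is the space of fixed vectors in $[E,F]$. For $E$ of finite type, $[E,E]$ is a finite-dimensional C\*-algebra.

**Lemma 3.2.** *Every finite-dimensional invariant subspace $\mathcal V\subset B(E,F)$ has an invariant inner product, and any such inner product makes it a higher function.*

*Proof.* The image of $\Lambda$ in $\mathsf{GL}(\mathcal V)$ is bounded, so its closure is compact and preserves an inner product. For smooth vectors $e\in E$ and $f\in F$, the function
$$u\mapsto\langle f,(c_u\cdot T)e\rangle=\langle\rho_F(c_u^{-1})f,\;T\rho_E(c_u^{-1})e\rangle$$
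is smooth. The functionals $T\mapsto\langle f,Te\rangle$ separate points of $\mathcal V$, so they span its dual. Hence every vector of $\mathcal V$ is smooth, and Proposition 2.4 applies. ∎

**Lemma 3.3.** *Let $E,F\in\mathscr H(\mathcal G)$, and let $K,K'$ be higher functions.*

1. *$[E,F]$ is finite-dimensional. The section $E\oplus F$ and all subsections of $E$ have finite type.*
2. *$[E\otimes K,F\otimes K']=[E,F]\otimes K^*\otimes K'$. In particular, $E\otimes K$ has finite type.*

*Proof.* Ad (1): Let $p\in[E,E]$ and $q\in[F,F]$ be minimal projections. Suppose that $T\in q[E,F]p$ has norm one. Then $TT^*=q$. Any $T'\in q[E,F]p$ satisfies $T^*T'\in\mathbb Cp$, so $T'=T(T^*T')\in\mathbb CT$. Thus $q[E,F]p$ has dimension at most one. Writing $1_E$ and $1_F$ as finite sums of minimal projections gives the first claim.

The algebra $[E\oplus F,E\oplus F]$ consists of four finite-dimensional blocks. For an invariant projection $p$ we have $[pE,pE]=p[E,E]p$.

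Ad (2): We have $B(E\otimes K,F\otimes K')=B(E,F)\otimes K^*\otimes K'$, and the inclusion $\supset$ is clear. Conversely, the matrix entries of the elements of a finite-dimensional invariant subspace span a finite-dimensional invariant subspace of $B(E,F)$. ∎

For $E\in\mathscr H(\mathcal G)$, let $\mathrm{tr}_E$ be the trace on $[E,E]$ that takes the value $1$ on every minimal projection. It is invariant under all automorphisms, and hence under $\Lambda$. Minimal projections of a corner of an algebra are minimal in that algebra. Therefore $\mathrm{tr}_{E\oplus F}$ restricts to $\mathrm{tr}_E$ and $\mathrm{tr}_F$, and
$$\mathrm{tr}_E(T'T)=\mathrm{tr}_F(TT')\quad\text{for }T\in[E,F],\ T'\in[F,E],\qquad \mathrm{tr}_{E\otimes K}=\mathrm{tr}_E\otimes\mathrm{tr}_K.\tag{2}$$
We give $[E,F]$ the inner product $(T,T')\mapsto\mathrm{tr}_E(T^*T')$. By Lemma 3.2 it is then a hermitean vector bundle with connection on $M$.

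### 3.2 Existence of simple sections

We prescribe holonomy by changing a connection locally, a classical device [HO].

**Proposition 3.4.** *If $\dim M\ge2$, then $\mathcal G$ has sections $E_\lambda$ of infinite rank, for $\lambda\in\mathsf U(1)\setminus\{1\}$, such that*
$$[E_\lambda,E_\lambda]=\mathbb C\cdot1,\qquad [E_\lambda,E_\mu]=0\quad\text{for }\lambda\ne\mu.$$

*Proof.* Let $(e_n)$ be the standard basis of $H=\ell^2(\mathbb Z)$ and let $s$ be the shift $e_n\mapsto e_{n+1}$. Let $p_n$ be the projection onto the line through $\xi_n=e_n+e_{n+1}$. The $\xi_n$ span a dense subspace, since a vector orthogonal to all of them has coefficients of constant modulus. Choose bounded skew-adjoint operators $X_1,X_2$ with
$$\exp X_1=s,\qquad \exp X_2=1+(\lambda-1)p_0.$$

Let $c_1,c_2$ be loops running once around two embedded circles in $U_{a_0}$ that meet only at $x_0$. Choose real 1-forms $\beta_i$ with $\int_{c_i}\beta_i=-1$ and with support disjoint from the other circle. By Proposition 2.2 there is a twisted connection with $\theta_{a_0}=X_1\beta_1+X_2\beta_2$ near the circles. Let $E_\lambda$ be its section on $H$. Then $c_i$ acts as $\exp X_i$, so $d_n=c_1^nc_2c_1^{-n}$ acts as $1+(\lambda-1)p_n$.

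Let $\mathcal V\subset B(E_\lambda,E_\mu)$ be finite-dimensional and invariant. As $p_n\to0$ strongly, $d_n\cdot T\to T$ strongly for all $T\in\mathcal V$. Since $\mathcal V$ is finite-dimensional, $\|d_n-1\|_{\mathrm{End}(\mathcal V)}\to0$. But the $d_n$ are conjugate to each other by isometries of $\mathcal V$, so this norm does not depend on $n$. Hence every $d_n$ acts trivially on $\mathcal V$, which means that
$$(\lambda-1)\,Tp_n=(\mu-1)\,p_nT\qquad\text{for all }n\in\mathbb Z,\ T\in\mathcal V.$$

Multiplying by $p_n$ on both sides gives $(\lambda-\mu)p_nTp_n=0$. Multiplying on the right only gives $(\lambda-1)Tp_n=(\mu-1)p_nTp_n$. If $\lambda\neq\mu$, it follows that $Tp_n=0$ for all $n$, so $T=0$.

If $\lambda=\mu$, then $T$ commutes with every $p_n$. Thus $T\xi_n=t_n\xi_n$ and $T^*\xi_n=\bar t_n\xi_n$ for some scalars $t_n$. Since $\langle\xi_n,\xi_{n+1}\rangle\ne0$, we get $t_n=t_{n+1}$, so $T$ is a scalar. ∎

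### 3.3 The main theorem

**Theorem 3.5.** *Let $\mathcal G$ be any bundle gerbe with connection on $M$. The following statements hold.*

1. *$\mathscr H(\mathcal G)$ is a semisimple abelian category. It is a closed rig-module category over higher functions, with $\mathsf{hom}_l=[-,-]$ and $\mathsf{hom}_r(K,F)=F\otimes K^*$.*
2. *$\mathscr H(\mathcal G)$ is a 2-Hilbert space. Its inner product $\langle E,F\rangle=\mathrm{Hom}(E,F)$ is the space of parallel sections of $[E,F]$.*
3. *Its objects of finite rank form $\mathscr H_0(\mathcal G)$, with the metric and the inner product of [B].*
4. *Every full subcategory of $\mathscr S(\mathcal G)$ on which the higher functions act in a closed way is contained in $\mathscr H(\mathcal G)$.*
5. *$\mathscr H(\mathcal G)\ne0$. If $\dim M\geq2$, it contains a continuum of pairwise non-isomorphic simple objects of infinite rank.*

*In particular, every prequantisable 2-plectic manifold has a non-zero prequantum 2-Hilbert space.*

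*Proof.* Ad (1): By Lemma 3.3, $\mathscr H(\mathcal G)$ is stable under finite sums, subsections and the action. For a morphism $T\colon E\to F$, the operator $T^*T\in[E,E]$ has finite spectrum. So $T$ has closed range and restricts to an isomorphism $(\ker T)^\perp\to\operatorname{ran}T$. Hence the category is abelian. It is semisimple because each $\mathrm{End}(E)$ is a finite-dimensional C\*-algebra.

A bounded operator $T\colon E\otimes K\to F$ is the same as a linear map $K\to B(E,F)$, namely $k\mapsto T(-\otimes k)$. The former is an intertwiner if and only if the latter is equivariant, and in that case its image lies in $[E,F]$. This gives
$$\mathrm{Hom}(K,[E,F])\cong\mathrm{Hom}(E\otimes K,F)\cong\mathrm{Hom}(E,F\otimes K^*),$$
where the second isomorphism is duality for the finite-dimensional space $K$. All these maps are natural and additive, and all coherence isomorphisms are those of Hilbert spaces.

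Ad (2): Regard $V\in\mathrm{Hilb}$ as a trivial representation of $\Lambda$. Then $\mathrm{Hom}(V,[E,F])=\mathrm{Hilb}(V,\mathrm{Hom}(E,F))$, so the action of $\mathrm{Hilb}$ is closed with the stated inner product. The pairing $(T,T')\mapsto\mathrm{tr}_E(T'T)$ of $\langle E,F\rangle$ with $\langle F,E\rangle$ is non-degenerate, as one sees by taking $T'=T^*$. By (2) it is natural and compatible with sums and with the action.

Ad (3): In finite rank, $[E,F]=E^*\otimes F$ and $\mathrm{tr}_E$ is the ordinary trace. Now use Proposition 2.4.

Ad (4): Let $E$ be an object of such a subcategory. The higher function $R=\mathsf{hom}_l(E,E)$ comes with a counit $E\otimes R\to E$, that is, with an equivariant map $\varepsilon\colon R\to B(E,E)$. Let $\mathcal V\subset B(E,E)$ be finite-dimensional and invariant. By Lemma 3.2 it is a higher function, and evaluation is a morphism $E\otimes\mathcal V\to E$. By adjunction, the inclusion of $\mathcal V$ factors through $\varepsilon$. Hence $[E,E]\subset\varepsilon(R)$ is finite-dimensional.

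Ad (5): For $\dim M\ge2$ this is Proposition 3.4. Otherwise $\mathrm{DD}(\mathcal G)=0$, and there is a section of rank one. ∎

A *symmetry* of $\mathcal G$ is a diffeomorphism $\varphi$ of $M$ together with an isomorphism $\mathcal A\colon\varphi^*\mathcal G\to\mathcal G$, that is, a rank-one section of $(\varphi^*\mathcal G)^*\otimes\mathcal G$. The symmetries that preserve the curving are the global counterpart of the Lie 2-algebra of observables [FRS]. By Proposition 2.5, a symmetry induces an autoequivalence $E\mapsto\mathcal A\otimes\varphi^*E$ of $\mathscr S(\mathcal G)$. It preserves $\mathscr H(\mathcal G)$, since scalars do not affect the action on $B(E,E)$.

**Corollary 3.6.** *Let $\dim M\ge2$. If $\mathcal A\otimes\varphi^*E\cong E$ for all $E\in\mathscr H(\mathcal G)$, then $\varphi=1_M$ and $\mathcal A$ is the trivial line bundle with connection.*

*Proof.* Call $E$ *scalar near $x$* if all closed paths in some neighbourhood of $x$, conjugated into $\Lambda$, act by scalars. The section $\mathcal A\otimes\varphi^*E$ is scalar near $x$ if and only if $E$ is scalar near $\varphi(x)$.

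Suppose that $\varphi(x)\neq x$. In the proof of Proposition 3.4, choose the base point and the circles away from $x$ and $\varphi(x)$. By Proposition 2.2 we may also prescribe $\theta=0$ near $x$, and $\theta=X\,t_1\,dt_2$ in coordinates near $\varphi(x)$, with $X$ not a scalar. The resulting section has finite type and is scalar near $x$ but not near $\varphi(x)$. This is a contradiction, so $\varphi=1_M$.

Now $\mathcal A$ is a higher function of rank one. An isomorphism $\mathcal A\otimes E_\lambda\cong E_\lambda$ gives a non-zero morphism $\mathcal A\to[E_\lambda,E_\lambda]=\mathbb C$, so $\mathcal A$ is trivial. ∎

## 4 Recovering the gerbe from its sections

Morphisms of line bundles are the same as module maps between their spaces of sections. We now categorify this fact. The category $\mathscr T=\mathscr S(\mathcal I)$ acts on every $\mathscr S(\mathcal G)$. A *module functor* $\Phi\colon\mathscr S(\mathcal G_0)\to\mathscr S(\mathcal G_1)$ is a linear $*$-functor together with natural unitaries
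$$m_{E,X}\colon\Phi(E\otimes X)\to\Phi(E)\otimes X,\qquad X\in\mathscr T,$$
satisfying $m_{E,X\otimes Y}=(m_{E,X}\otimes1)\,m_{E\otimes X,Y}$. Morphisms of module functors are natural transformations that commute with $m$. They form a category $\mathrm{Fun}_{\mathscr T}(\mathscr S(\mathcal G_0),\mathscr S(\mathcal G_1))$.

**Theorem 4.1.** *For any two bundle gerbes with connection on $M$, the functor*
$$\mathscr S(\mathcal G_0^*\otimes\mathcal G_1)\longrightarrow\mathrm{Fun}_{\mathscr T}\big(\mathscr S(\mathcal G_0),\mathscr S(\mathcal G_1)\big),\qquad K\longmapsto K\otimes(-),$$
*is an equivalence of categories.*

This is a statement of Eilenberg–Watts type; compare [DR] for locally compact quantum groups. In our setting no Haar measure is available, and for non-torsion gerbes there is no non-zero section of finite rank to dualise. The proof in Appendix A uses the symmetry of the tensor product instead.

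**Corollary 4.2.** *$\mathscr S(\mathcal G_0)$ and $\mathscr S(\mathcal G_1)$ are equivalent as $\mathscr T$-module categories if and only if $\mathrm{DD}(\mathcal G_0)=\mathrm{DD}(\mathcal G_1)$.*

*Proof.* By Theorem 4.1, mutually inverse module functors are given by sections $K,K'$ with $K'\otimes K\cong\mathbb C$. So $K$ has rank one. By Proposition 2.4 and (1), the cocycle $g_0^{-1}g_1$ is then a coboundary. Conversely, if it is a coboundary, the partition of unity argument of Proposition 2.2 gives a section $K$ of rank one. Then $\bar K\otimes(-)$ is inverse to $K\otimes(-)$. ∎

## 5 Example: Loop group representations

### 5.1 Construction of the sections

Let $\mathsf G$ be a compact, simple, simply connected Lie group and let $k\ge1$. Write $\widetilde{L\mathsf G}$ for the central extension of level $k$ of $L\mathsf G=C^\infty(\mathbb R/\mathbb Z,\mathsf G)$, and $\Omega\mathsf G$ for the based loops. The map
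$$P=\{p\in C^\infty(\mathbb R,\mathsf G): p(0)=1,\ p(t+1)=p(1)p(t)\}\longrightarrow\mathsf G,\qquad p\mapsto p(1),$$
is a principal $\Omega\mathsf G$-bundle.

Choose a smooth bijection $f\colon[0,1]\to[0,1]$ with $f'>0$ in the interior and with all derivatives vanishing at both ends. We use the standard connection on $P$ (cf. [MS]). A curve $p_s$ over $x_s\in\mathsf G$ is horizontal if
$$\partial_sp_s(t)\,p_s(t)^{-1}=f(t)\,\partial_sx_s\,x_s^{-1}\qquad\text{for }t\in[0,1].\tag{3}$$

Take $x_0=1$, and choose local sections of $P$ such that the one over $U_{a_0}$ passes through the constant path. Lift the transition functions and local connection forms to $\widetilde{L\mathsf G}$ and its Lie algebra. Equations (1) then define $g_{abc}$ and $A_{ab}$, and we choose a curving. The resulting gerbe $\mathcal G_k$ is the lifting gerbe of $P$. Its Dixmier–Douady class is $k$ times a generator of $\mathrm H^3(\mathsf G,\mathbb Z)\cong\mathbb Z$ [Mu, Br], so $\mathscr H_0(\mathcal G_k)=0$. By construction, $\mathcal G_k$ has an $\widetilde{L\mathsf G}$-valued twisted connection.

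Let $\mathrm{Rep}_k$ be the category of finite direct sums of irreducible positive energy representations of level $k$. We use the following facts about $(V,\pi)\in\mathrm{Rep}_k$; see [PS], [GW], [TL, Chapter II] and [Ze].

- $V$ is the Hilbert sum of finite-dimensional energy spaces $V(n)$, $n\ge0$. Their algebraic sum $V^{\mathrm{fin}}$ consists of smooth vectors for $\widetilde{L\mathsf G}$.
- For $X\in\mathfrak g_{\mathbb C}$, the loop $Xz^m$ acts by an operator $X_m\colon V(n)\to V(n-m)$. We have $X_m^*=-\bar X_{-m}$ and $[X_m,Y_l]=[X,Y]_{m+l}+km(X,Y)\delta_{m+l,0}$, where $(-,-)$ is the basic invariant form.
- For $\xi=\sum\xi^{(m)}z^m\in L\mathfrak g$, the space $V^{\mathrm{fin}}$ is a core for the skew-adjoint generator $\pi(\xi)$, which acts on it as $\sum\xi^{(m)}_m$.

Thus every $V\in\mathrm{Rep}_k$ is a section of $\mathcal G_k$.

### 5.2 The embedding

We use the Sobolev norm $\|\xi\|_{1/2}^2=\sum(1+|m|)\,|\xi^{(m)}|^2$. Its insensitivity to points is familiar from the operator algebraic theory of loop groups [Wa, TL].

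**Lemma 5.1.**

1. *For $v\in V^{\mathrm{fin}}$ there is a constant $C_v$ with $\|\pi(\xi)v\|\le C_v\|\xi\|_{1/2}$ for all $\xi\in L\mathfrak g$.*
2. *The smooth functions vanishing near a given finite subset of the circle are dense in $H^{1/2}$.*

*Proof.* Ad (1): Let $v\in V(n)$. The vectors $\xi^{(m)}_mv$ are mutually orthogonal, and they vanish for $m>n$. For $m<-n$ we have
$$\|X_mv\|^2=-\langle v,[\bar X_{-m},X_m]v\rangle\le C(1+|m|)\,|X|^2,$$
with $C$ depending only on $v$. Only finitely many other $m$ remain.

Ad (2): A continuous functional annihilating these functions is a distribution in $H^{-1/2}$ with finite support. After multiplying by a cut-off function, we may assume that its support is a point. Its Fourier coefficients then have modulus $|q(m)|$ for a polynomial $q$. The condition $\sum|q(m)|^2/(1+|m|)<\infty$ forces $q=0$. ∎

**Theorem 5.2.** *For $V,V'\in\mathrm{Rep}_k$ we have $[V,V']=\mathrm{Hom}_{\widetilde{L\mathsf G}}(V,V')$. Hence the construction above is a fully faithful functor $\mathrm{Rep}_k\hookrightarrow\mathscr H(\mathcal G_k)$.*

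*Proof.* Intertwiners are fixed by $\Lambda$, and they form a finite-dimensional space. So it suffices to show that every finite-dimensional invariant subspace $\mathcal V\subset B(V,V')$ consists of intertwiners.

Regard bounded operators as sesquilinear forms on $V'^{\,\mathrm{fin}}\times V^{\mathrm{fin}}$. For $\xi\in L\mathfrak g$ and $T\in\mathcal V$, define the form
$$(\delta_\xi T)(w,v)=-\langle\pi(\xi)w,Tv\rangle-\langle w,T\pi(\xi)v\rangle .$$
By Lemma 5.1(1), it is pointwise continuous in $\xi$ for the norm $\|\cdot\|_{1/2}$. Since $\mathcal V$ is finite-dimensional, the subspace $\mathfrak s=\{\xi\in L\mathfrak g:\delta_\xi\mathcal V\subset\mathcal V\}$ is closed for this norm.

*Step 1: $\mathfrak s=L\mathfrak g$.* For fixed $t$, equation (3) is parallel transport for $d-f(t)\omega$, where $\omega$ is the right-invariant Maurer–Cartan form. The curvature of this connection is $(f^2-f)[X,Y]$ on right-invariant vector fields $X,Y$. Its transport along $s\mapsto\exp(sZ)$, $s\in[0,1]$, is $\exp(fZ)$.

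Let $c_{s_1,s_2}\in\Lambda$ follow this path, go around a coordinate parallelogram with sides $s_1X$ and $s_2Y$, and return. Its holonomy $h(s_1,s_2)$ equals $1$ when $s_1s_2=0$. Modulo the centre,
$$\partial_{s_1}\partial_{s_2}h(0,0)=\xi:=f(1-f)\,e^{-f\operatorname{ad}Z}[X,Y].$$
Finite-energy vectors are smooth, so the mixed derivative of $\langle w,(c_{s_1,s_2}\cdot T)v\rangle$ at the origin is $(\delta_\xi T)(w,v)$. As $c_{s_1,s_2}\cdot T\in\mathcal V$, it follows that $\xi\in\mathfrak s$.

Now replace $Z$ by $rZ$, differentiate at $r=0$, and use $[\mathfrak g,\mathfrak g]=\mathfrak g$. This shows that $f^{n+1}(1-f)(\operatorname{ad}Z)^nY\in\mathfrak s$ for all $Y,Z$ and $n\geq0$. For fixed $n$, the elements $(\operatorname{ad}Z)^nY$ span a non-zero $\mathrm{Ad}$-invariant subspace, which must be $\mathfrak g$. Therefore $f(1-f)\,\mathbb R[f]\otimes\mathfrak g\subset\mathfrak s$.

Every function in $C_c^\infty(0,1)$ has the form $f(1-f)\,(q\circ f)$ with $q\in C_c^\infty(0,1)$. Approximating $q$ by polynomials in $C^\infty[0,1]$ gives $C_c^\infty(0,1)\otimes\mathfrak g\subset\mathfrak s$. By Lemma 5.1(2), $\mathfrak s=L\mathfrak g$.

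*Step 2: $\delta=0$.* Extend $\delta$ complex-linearly in $\xi$. Polynomial loops preserve finite-energy vectors, and the central terms of $V$ and $V'$ cancel. So $\delta$ is a representation of $\mathfrak g_{\mathbb C}[z,z^{-1}]$ on $\mathcal V$, and its kernel is an ideal of finite codimension.

As $\mathfrak g_{\mathbb C}$ is simple, this ideal equals $q(z)\,\mathfrak g_{\mathbb C}[z,z^{-1}]$ for a non-zero Laurent polynomial $q$. Its $C^\infty$-closure contains all loops that vanish near the zeros of $q$ on the circle. By Lemma 5.1(2) it is dense in $H^{1/2}$. Hence $\delta_\xi T=0$ for all $\xi\in L\mathfrak g$.

*Step 3.* Finite-energy vectors are cores, so $\delta_\xi T=0$ implies $T\pi(\xi)\subset\pi(\xi)T$. Thus $T$ intertwines all one-parameter subgroups. These generate $\widetilde{L\mathsf G}$, so $T$ is an intertwiner. ∎

## 6 Remarks on Wilson loops

In [B, Chapter 5], a section of finite rank is transgressed by taking the trace of its holonomy. We isolate the properties of this trace.

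**Definition 6.1.** A *Wilson loop* for $\mathcal G$ is a positive definite class function $W\colon\Lambda\to\mathbb C$ with $W(1)=1$, which is smooth on smooth families and sends relators to their phases.

The normalised trace in a non-zero section of finite rank is an example. So is the normalised trace of the holonomy in a twisted bundle of finitely generated projective modules over a tracial C\*-algebra, of the kind used in [Pe].

**Theorem 6.2.** *If $\mathcal G$ has a Wilson loop, its curvature is exact. For compact $M$, a Wilson loop exists if and only if $\mathrm{DD}(\mathcal G)$ is torsion.*

*Proof.* We give a Chern–Weil argument that needs no curvature operator. Write $W(c)=\langle\xi,\rho(c)\xi\rangle$ by the GNS construction. A relator $r$ multiplies $\xi$ by its phase, so $W(cr)=W(c)W(r)$. The Cauchy–Schwarz inequality gives
$$|W(cc')-W(c)-W(c')+1|^2\le4\,\big(1-\operatorname{Re}W(c)\big)\big(1-\operatorname{Re}W(c')\big).\tag{4}$$
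Being a class function, $W$ extends to closed words at any object of $\Pi$.

Fix a Riemannian metric. For nearby points $x_i\in U_a$, let $e_{ji}$ be the short geodesic from $x_i$ to $x_j$, and put $t_{ijl}=e_{il}e_{lj}e_{ji}$. The function $w_a(x_0,x_1,x_2)=W(t_{012})$ is smooth near the diagonal of $U_a^3$. It equals $1$ if $x_1=x_0$ or $x_2=x_0$.

The non-negative function $1-\operatorname{Re}w_a$ therefore vanishes to second order along both of these submanifolds. By Taylor's theorem it is $O(\epsilon^4)$, where $\epsilon$ is the diameter of the set of vertices. Applying (4) to both sides of the identity
$$t_{023}\,t_{012}=t_{013}\,(e_{01}\,t_{123}\,e_{10})$$
shows that the alternating sum $\partial w_a$ over the four faces of a tetrahedron is $O(\epsilon^4)$.

For a smooth function $\phi$ of $n+1$ points, let $\Delta\phi$ be the $n$-form obtained by taking the exterior derivative in each of $x_1,\dots,x_n$ and restricting to the diagonal. For example, $\Delta(f_0\otimes\dots\otimes f_n)=f_0\,df_1\wedge\dots\wedge df_n$. This standard map satisfies $\Delta\partial=d\Delta$ [CM, Section 1]. Put $\omega_a=\Delta w_a$. Since $\Delta\partial w_a$ involves only third derivatives, $d\omega_a=0$.

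Over $U_{ab}$, the second type of relator gives $w_b=\exp(-\int_{t_{012}}A_{ab})\,w_a$. Both factors are $1+O(\epsilon^2)$, so $\omega_b=\omega_a-dA_{ab}$. Hence the forms $B_a+\omega_a$ glue to a global primitive of the curvature.

For compact $M$, the curvature is exact if and only if $\mathrm{DD}(\mathcal G)$ is torsion. In that case $\mathcal G$ has a non-zero twisted vector bundle of finite rank, by Serre's theorem [Gr]. It carries a connection as in Proposition 2.2, and its normalised trace is a Wilson loop. ∎

**Remark 6.3.** The theorem does not concern *differences* of holonomies. These can be of trace class for non-torsion gerbes [CJM], but their traces are not positive definite in general. ◁

## 7 Conclusions

The torsion constraint obstructs traces of the holonomy, but it does not obstruct the inner product, the bundle gerbe metric or the module structure. These exist for every gerbe on the non-zero category $\mathscr H(\mathcal G)$. The price is that in infinite rank $[E,F]$ is only a subbundle of the bundle of all operators, and it may vanish for non-zero $E$ and $F$.

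Two questions remain open. Theorem 4.1 uses all sections, and we do not know how much of the gerbe is determined by $\mathscr H(\mathcal G)$ alone. Moreover, $\mathscr H(\mathcal G_k)$ is much larger than $\mathrm{Rep}_k$, as one expects of a prequantum space. We have not found a polarisation that singles out this subcategory.

## Appendix A: Proof of Theorem 4.1

Fix a non-zero section $S$ of $\mathcal G_0$, which exists by Proposition 2.2, and a unit vector $s\in S$. Let $\Phi$ be a module functor. We use $m$ to identify $\Phi(E\otimes X)$ with $\Phi(E)\otimes X$. Then $\Phi(t\otimes x)=\Phi(t)\otimes x$ for morphisms $t$ in $\mathscr S(\mathcal G_0)$ and $x$ in $\mathscr T$. All flips of tensor factors are denoted by $\sigma$.

*Step 1: the image of the flip.* Let $E,F\in\mathscr S(\mathcal G_0)$ and $Y\in\mathscr S(\mathcal G_0^*)$. Then $F\otimes Y$ and $E\otimes Y$ lie in $\mathscr T$. So $\Phi$ sends $\sigma\otimes1\colon E\otimes F\otimes Y\to F\otimes E\otimes Y$ to a unitary intertwiner
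$$R^Y\colon\Phi(E)\otimes F\otimes Y\to\Phi(F)\otimes E\otimes Y.$$

On $E\otimes F\otimes Y\otimes S\otimes\bar S$, flipping $E$ and $F$ commutes with exchanging $Y$ and $\bar S$. The latter operation is the identity on the first factor tensored with a morphism of $\mathscr T$. Applying $\Phi$, we find that $R^Y$, acting on the first three factors of $\Phi(E)\otimes F\otimes Y\otimes S\otimes\bar S$, equals $R^{\bar S}$ acting on the first, second and fifth.

This operator therefore commutes with all bounded operators on $Y$, on $S$ and on $\bar S$. Hence $R^Y=R_{E,F}\otimes1_Y$ for a unitary intertwiner
$$R_{E,F}\colon\Phi(E)\otimes F\to\Phi(F)\otimes E$$
that is independent of $Y$. It is natural in $E$ and $F$, and $R_{E,F}^*=R_{F,E}$.

*Step 2: matrix units.* For $e\in E$ and $f\in F$, define
$$r(f,e)=(1\otimes\langle e|)\,R_{E,F}\,(1\otimes|f\rangle)\colon\Phi(E)\to\Phi(F).$$
Then $r(f,e)^*=r(e,f)$. Let $F'$ be a third section of $\mathcal G_0$. Apply $\Phi$ to the braid relation for the first three factors of $E\otimes F\otimes F'\otimes\bar S\otimes\bar S$. This gives
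$$(R_{F,F'}\otimes1)(1\otimes\sigma)(R_{E,F}\otimes1)=(1\otimes\sigma)(R_{E,F'}\otimes1)(1\otimes\sigma).$$
Insert $f\otimes f'\in F\otimes F'$ and pair the result with $\tilde f\otimes e\in F\otimes E$. We obtain
$$r(f',\tilde f)\,r(f,e)=\langle\tilde f,f\rangle\,r(f',e).\tag{5}$$
For an orthonormal basis $(e_i)$ of $E$, the fact that $R_{E,S}$ is isometric gives
$$\sum_ir(e_i,s)\,r(s,e_i)=1\quad\text{strongly}.\tag{6}$$

By (5), $r(s,s)$ is a projection. Let $K\subset\Phi(S)$ be its range, and define
$$u_E\colon K\otimes E\to\Phi(E),\qquad k\otimes e\mapsto r(e,s)k.$$
This map is isometric by (5) and surjective by (6). Under these unitaries, $r(f,e)$ becomes $1\otimes|f\rangle\langle e|$. They are natural in $E$ because $R$ is.

For $X\in\mathscr T$, the flip of $S$ with $E\otimes X$ is the flip of $S$ and $E$, followed by the flip of $S$ and $X$. Step 1 with $Y=X\otimes\bar S$ gives $R_{S,E\otimes X}=(1\otimes\sigma)(R_{S,E}\otimes1)$. Thus $r(e\otimes x,s)k=r(e,s)k\otimes x$, which means that $u_{E\otimes X}=u_E\otimes1$.

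*Step 3: the holonomy of $K$.* Suppose that a family of bounded operators $t_E\colon K\otimes E\to K'\otimes E$ satisfies
$$t_F\,(1\otimes|f\rangle\langle e|)=(1\otimes|f\rangle\langle e|)\,t_E\qquad\text{for all }E,F\text{ and }e\in E,\ f\in F.\tag{7}$$
Taking $e=f=s$ shows that $t_S(k\otimes s)=tk\otimes s$ for a unique $t\in B(K,K')$. Taking $e=s$ then shows that $t_F=t\otimes1$ for all $F$.

Since $R$ is an intertwiner, every $c\in\Lambda$ satisfies
$$\rho_{\Phi F}(c)\,r(f,e)=r\big(\rho_F(c)f,\rho_E(c)e\big)\,\rho_{\Phi E}(c).$$
Identify $\Phi(E)$ with $K\otimes E$. The equation says that the family $(1\otimes\rho_E(c)^{-1})\,\rho_{\Phi E}(c)$ satisfies (7). Hence $\rho_{\Phi E}=\rho_K\otimes\rho_E$ for a unitary representation $\rho_K$ of $\Lambda$ that does not depend on $E$. Its relators act by the phases of $\mathcal G_0^*\otimes\mathcal G_1$.

If $\zeta\in\Phi(S)$ and $e\in S$ are smooth vectors, then so is $(1\otimes\langle e|)\zeta\in K$, because
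$$\rho_K(c)\,(1\otimes\langle e|)\zeta=\big(1\otimes\langle\rho_S(c)e|\big)\,\rho_{\Phi S}(c)\zeta .$$
These vectors span a dense subspace of $K$. So $K$ is a section of $\mathcal G_0^*\otimes\mathcal G_1$, and $u$ is an isomorphism of module functors $K\otimes(-)\cong\Phi$. This proves essential surjectivity.

*Step 4: morphisms.* Let $\eta\colon K\otimes(-)\to K'\otimes(-)$ be a morphism of module functors. We have $\eta_{E\otimes X}=\eta_E\otimes1$, and $\eta$ is natural for the flip of $E$ and $F$ in $E\otimes F\otimes\bar S$. Together these say that $\eta$ satisfies (7). Thus $\eta=t\otimes1$ for a unique $t\in B(K,K')$, and $t$ is an intertwiner because $\eta_S$ is. Hence the functor is fully faithful. ∎
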